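\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fun}{fun}
\DeclareMathOperator{\Add}{Add}

\begin{document}

\title{Modules with irrational slope over arbitrary finite-dimensional algebras}
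\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, with $n$ simple modules and a slope function. Let $r$ be irrational and let $\cD_r$ be the definable category of modules of slope $r$. We prove a Jordan--H\"older theorem for $\cD_r$: two pp-pairs have isomorphic refinements exactly when they have the same class in $K_0(A)$. Hence the Ziegler spectrum of $\cD_r$ has at most $n$ points up to topological indistinguishability. Each minimal definable subcategory of $\cD_r$ either is generated by a finite-dimensional module or has a lattice of pp formulas in which no non-trivial interval is a chain. The width of the lattice of pp formulas for $\cD_r$ is undefined precisely when $r$ is a limit of slopes of semistable modules. The Jordan--H\"older theorem also holds in the irrational directions of any Bridgeland stability condition with integral central charge.
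\end{abstract}

\tableofcontents

\section{Introduction}

A slope function on the modules over a finite-dimensional algebra $A$ is a ratio of two additive integer-valued functions. An irrational number $r$ cuts the category of finite-dimensional modules into a torsionfree class $\cP_r$, lying below $r$, and a torsion class $\cQ_r$, lying above it. In the gap is the definable category
$$\cD_r=\{M: \Hom(\cQ_r,M)=0=\Ext^1(\cP_r,M)\},$$
whose objects we call the modules of slope $r$.

Over tubular algebras \cite{Rin} these modules were introduced by Reiten and Ringel \cite{RR}. Harland and Prest \cite{HP} proved, for those algebras, that $\cD_r$ has no proper nonzero definable subcategory and that every non-trivial interval in its lattice of pp formulas contains incomparable elements. Their proofs use the classification of the finite-dimensional modules, the separating tubular families and calculations with four particular quadratic forms. Later work on these categories, for instance \cite{AK}, \cite{Gre}, \cite{KL}, also takes place over tubular algebras or curves of genus one. Over a general algebra it is known how to attach infinite-dimensional modules, and closed subsets of Ziegler spectra, to torsion pairs, see \cite{ALS}, \cite{LZ}, \cite{Sch}. When the torsion pair is functorially finite, $\cD_r$ is generated by at most $n$ finite-dimensional indecomposables, where $n$ is the number of simple modules \cite{AIR}. We know of no general description of the definable subcategories of $\cD_r$ beyond that case.

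Here we show that $\cD_r$ has a tight structure over every algebra, tame or wild. Each pp-pair has a class in $K_0(A)$, and the main result (\ref{JHpp}) says that two pp-pairs with the same class can be cut into finitely many intervals which are, in some order, definably isomorphic on $\cD_r$. This is a Jordan--H\"older theorem in a setting where there need be no simple factors at all. It follows (\ref{finite}) that whether a pp-pair is open on a given module of slope $r$ depends only on its class, that $\cD_r$ has at most $2^n$ definable subcategories, and that its Ziegler spectrum has at most $n$ points up to topological indistinguishability. So the bound from $\tau$-tilting theory survives at every irrational slope.

We then prove (\ref{wide}) that a minimal definable subcategory of $\cD_r$ is of one of two kinds. Either it is generated by a finite-dimensional module, or it has the property found by Harland and Prest: no non-trivial interval of pp formulas is a chain. The second kind occurs exactly when $r$ is a limit of slopes of finite-dimensional semistable modules (\ref{dichotomy}). In that case, if $A$ is countable, there is a superdecomposable pure-injective module of slope $r$. The two theorems of \cite{HP} mentioned above are recovered in \ref{tubular}. The Jordan--H\"older theorem applies equally to Bridgeland stability conditions (\ref{bridgeland}), in particular to sheaves on curves of any genus (\ref{curves}).

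The proof plays two measures of a pp-pair against each other. One is a positive real dimension, lying in $\ZZ+\ZZ r$. The other is a size, which grows by at most a constant when a fixed construction is applied. For arbitrarily large $\ell$, a nonzero object of size at most $\ell$ has dimension at least a constant times $1/\ell$, and this forces iterated constructions to stop. An estimate of this kind underlies Boshernitzan's work \cite{Bos} on interval exchanges of rank two. The constructions which we iterate are modelled on the involution principle of Garsia and Milne \cite{GM} and on the linear relations of Gelfand and Ponomarev \cite{GP}.

\section{Background}

Throughout, $k$ is an algebraically closed field and $A$ is a finite-dimensional $k$-algebra with $n$ simple modules. We write $A\mbox{-Mod}$ for the category of left modules and $A\mbox{-mod}$ for the finite-dimensional ones. The Grothendieck group of the latter is $K_0(A)\simeq\ZZ^n$.

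\subsection{Slopes}

A {\bf slope function} is a pair of homomorphisms $d,\rho:K_0(A)\to\ZZ$ which do not both vanish on any indecomposable module. We think of $d/\rho$ as the slope. For instance, $\rho$ could be the $k$-dimension and $d$ could be arbitrary. For $s\in\RR$ set $\theta_s=s\rho-d$. Following King \cite{Kin}, a nonzero $X\in A\mbox{-mod}$ is {\bf semistable of slope $s$} if $\theta_s(X)=0$ and $\theta_s(X')\geq0$ for every submodule $X'$. Define subcategories of $A\mbox{-mod}$ by
\begin{align*}
\cP_s&=\{L:\theta_s(L')>0\mbox{ for every nonzero submodule }L'\mbox{ of }L\},\\
\cQ_s&=\{N:\theta_s(N')<0\mbox{ for every nonzero factor module }N'\mbox{ of }N\}.
\end{align*}

We fix a slope function and an irrational $r$, and write $\theta,\cP,\cQ$ for $\theta_r,\cP_r,\cQ_r$. No finite-dimensional module is semistable of slope $r$, since $d$ and $\rho$ would vanish on its indecomposable summands.

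It is well known, see \cite{BKT}, that $\cQ$ is then a torsion class with torsionfree class $\cP$. Indeed, clearly $\Hom(\cQ,\cP)=0$. Given $X$, take a submodule $N$ with $\theta(N)$ least, and of least dimension subject to that. Then $N\in\cQ$, and $\theta\geq0$ on the submodules of $X/N$. A nonzero submodule of $X/N$ on which $\theta$ vanished would be semistable, so $X/N\in\cP$.

The category of {\bf modules of slope $r$} is
$$\cD_r=\{M\in A\mbox{-Mod}:\Hom(\cQ,M)=0=\Ext^1(\cP,M)\}.$$
These are the conditions used in \cite[\S3]{HP}. Over a tubular algebra the second may be replaced by $\Hom(M,\cP)=0$. In general that gives a different class, which we do not consider.

\subsection{Pp formulas}

Our reference for the model theory of modules is \cite{Pre}. A pp formula is an existentially quantified system of homogeneous linear equations over $A$. A {\bf pp-pair} $\phi/\psi$ consists of pp formulas $\psi\leq\phi$ in the same free variables. It is {\bf closed} on $M$ if $\phi(M)=\psi(M)$, and {\bf open} on $M$ otherwise. A subcategory of $A\mbox{-Mod}$ is {\bf definable} if it is given by the closure of a set of pp-pairs; $\cD_r$ is an example. It is {\bf minimal} if it is nonzero and has no proper nonzero definable subcategory.

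For a definable category $\cD$, the functors $M\mapsto\phi(M)/\psi(M)$ on $\cD$ form an abelian category $\fun(\cD)$, whose morphisms are the pp-definable maps. The {\bf lattice of pp formulas for $\cD$} is the lattice of subobjects of the forgetful functor in $\fun(\cD)$. We use the following.

\begin{theorem}\label{duality} {\rm (\cite[Chapters 12 and 18]{Pre}, \cite[2.3]{PR})} Let $\cD$ be a definable category.

\noindent (a) Sending $\cE\subseteq\cD$ to the category $\cS$ of functors which vanish on $\cE$ gives an order-reversing bijection between the definable subcategories of $\cD$ and the Serre subcategories of $\fun(\cD)$. Moreover $\fun(\cE)\simeq\fun(\cD)/\cS$.

\noindent (b) Evaluation identifies $\cD$ with the category of exact functors $\fun(\cD)\to{\bf Ab}$.

\noindent (c) An exact functor between skeletally small abelian categories is an equivalence if it induces an equivalence between their categories of exact functors to ${\bf Ab}$.
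\end{theorem}

\subsection{Pure-injective modules}

The indecomposable pure-injective modules are the points of the Ziegler spectrum. This space is compact, its closed sets correspond to the definable subcategories, and each finite-dimensional indecomposable is an open point \cite[Chapter 5]{Pre}. The definable category generated by a finite-dimensional module $T$ is $\Add(T)$, the class of summands of direct sums of copies of $T$.

For the width of a modular lattice see \cite{Zie} or \cite[Chapter 7]{Pre}. A lattice of finite length has width. Call a lattice {\bf wide} if it has more than one element and none of its non-trivial intervals is a chain. A lattice which maps onto a wide lattice has undefined width.

\begin{theorem}\label{ziegler} {\rm (\cite[7.1, 8.1, 8.4]{Zie})} Suppose that $A$ is countable and that the lattice of pp formulas for a definable category $\cD$ has undefined width. Then $\cD$ contains $2^{\aleph_0}$ indecomposable pure-injectives. It also contains a nonzero pure-injective which is superdecomposable, that is, has no indecomposable summand.
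\end{theorem}

\subsection{Filtrations}

Let $\cH$ be a skeletally small abelian category. Write $Y\approx Z$, and say that $Y$ and $Z$ have {\bf isomorphic refinements}, if they have finite filtrations whose nonzero factors agree up to order and isomorphism. By the Schreier refinement theorem this is an equivalence relation. The classes $\langle Y\rangle$ form a commutative monoid under direct sum, the Grothendieck monoid (see \cite{Bro}, \cite{Sai}), and $\langle Y\rangle=\langle Y'\rangle+\langle Y/Y'\rangle$ for $Y'\leq Y$. The group completion of this monoid is $K_0(\cH)$. Therefore $[Y]=[Z]$ in $K_0(\cH)$ exactly when $Y\oplus W\approx Z\oplus W$ for some $W$.

In general $W$ cannot be cancelled. For example, the skyscraper sheaves at two distinct points of the projective line are non-isomorphic simple objects with the same class.

\section{Pp-pairs at irrational cuts}\label{secheart}

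We first reduce to the case $A\in\cP$. The torsion submodule $J\in\cQ$ of $A$ is an ideal, and it annihilates every module $M$ with $\Hom(\cQ,M)=0$. This applies to the modules in $\cP$ and in $\cD_r$, and to extensions between modules with that property. So $\cP$ and $\cD_r$ are unchanged if $A$ is replaced by $A/J$. Also $J\in\cQ_s$ for all $s$ close to $r$, so $J$ annihilates the semistable modules with slope close to $r$. Finally, $K_0(A/J)$ is a subgroup of $K_0(A)$. Hence {\bf we assume from now on that $A\in\cP$}. Then every syzygy of a finite-dimensional module is in $\cP$.

Let $\cH_r$ consist of those complexes $Y$ in $D^b(A\mbox{-mod})$ with
$$H^0(Y)\in\cP,\qquad H^1(Y)\in\cQ,\qquad H^i(Y)=0\mbox{ for }i\neq0,1.$$
This is the heart of a bounded t-structure \cite{HRS}. So it is an abelian category with finite-dimensional Hom spaces, its short exact sequences are the triangles with all terms in $\cH_r$, and $K_0(\cH_r)=K_0(A)$. For nonzero $Y\in\cH_r$ we have
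$$\theta(Y)=\theta(H^0(Y))-\theta(H^1(Y))>0.$$

\begin{lemma}\label{basic}
(a) $\cP$ is closed under quotients in $\cH_r$. If $g:L'\to L$ is a morphism in $\cP$ then its cokernel in $\cH_r$ is the largest torsionfree factor of the module $L/g(L')$.

\noindent (b) Each $Y\in\cH_r$ lies in an exact sequence $0\to Y\to L\to P\to0$ with $L\in\cP$ and $P$ a projective module. In particular the object $A$ generates $\cH_r$ as a Serre subcategory.
\end{lemma}

\begin{proof}
(a) An epimorphism in $\cH_r$ is surjective on $H^1$, by the long exact cohomology sequence. This gives the first statement, and the second follows from the universal property of cokernels.

(b) Truncating a projective resolution, we represent $Y$ by a complex $L\to P$ in degrees $0$ and $1$ with $P$ projective. The module $L$ is an extension of a submodule of $P$ by $H^0(Y)$, so is in $\cP$. This gives the sequence, and $L$ is a quotient of a power of $A$ by (a).
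\end{proof}

The next result is in essence part of the theory of locally coherent hearts, compare \cite[5.2]{Sao}. We give a direct argument.

\begin{prop}\label{heart}
The assignment $Y\mapsto\Hom(Y,-)$, with morphisms taken in the derived category, is an equivalence $\cH_r^{\rm op}\simeq\fun(\cD_r)$.
\end{prop}

\begin{proof}
Let $M\in\cD_r$. Since syzygies lie in $\cP$, we have $\Ext^i(\cP,M)=0$ for $i\neq0$ and $\Ext^i(\cQ,M)=0$ for $i\neq1$. Hence $\Hom(-,M)$ is exact on $\cH_r$. By \ref{basic}(b), $\Hom(Y,-)$ is the cokernel of $\Hom(P,-)\to\Hom(L,-)$ on $\cD_r$, so is given by a pp-pair. Thus we have an exact functor $\cH_r^{\rm op}\to\fun(\cD_r)$. By \ref{duality} it is enough to show that $M\mapsto\Hom(-,M)$ is an equivalence from $\cD_r$ to the category of exact contravariant functors $\Phi:\cH_r\to{\bf Ab}$.

A natural transformation between the restrictions to $\cP$ of two such functors extends uniquely to $\cH_r$. To see this, embed $Y$ in some $L\in\cP$ and use $\Phi(Y)=\coker(\Phi(L/Y)\to\Phi(L))$. Given a morphism $Y_1\to Y_2$ and embeddings $Y_i\to L_i\in\cP$, the pushout of $L_1\leftarrow Y_1\to L_2$ lies in $\cP$ and contains $L_2$. Comparison with this pushout shows that the extension is well defined and natural. Since $A\in\cP$, it follows that $M\mapsto\Hom(-,M)$ is fully faithful.

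Now let $\Phi$ be exact and let $M$ be the module $\Phi(A)$. The natural map $\Phi(L)\to\Hom(L,M)$, for $L\in\cP$, is bijective when $L$ is projective. Each syzygy sequence $0\to\Omega L\to P\to L\to0$ is exact in $\cH_r$. Applying $\Phi$ to these sequences, we see that the map is bijective for every $L\in\cP$ and that $\Ext^1(L,M)=0$. If $N\in\cQ$ then the inclusion $\Omega N\to P$ is an epimorphism in $\cH_r$, by \ref{basic}(a). So $\Hom(P,M)\to\Hom(\Omega N,M)$ is injective, that is, $\Hom(N,M)=0$. Therefore $M\in\cD_r$ and $\Phi\simeq\Hom(-,M)$.
\end{proof}

The {\bf class} $[\phi/\psi]\in K_0(A)$ of a pp-pair at $r$ is defined to be the class of the corresponding object of $\cH_r$. For instance, $\Hom(L,-)$ has class $[L]$ if $L\in\cP$, and $\Ext^1(N,-)$ has class $-[N]$ if $N\in\cQ$. The forgetful functor corresponds to $A$.

\section{Estimates for dimension in terms of size}\label{secsize}

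In this section and the next we use only the following structure. Say that a skeletally small abelian category $\cH$ is {\bf measured} if it is given a homomorphism $\theta:K_0(\cH)\to\RR$, positive on nonzero objects, and a function $m$ from isomorphism classes to non-negative reals, the {\bf size}, such that:

\smallskip
\noindent (M1) $m(\ker g)+m(\coker g)\leq m(Y)+m(Z)$ for every morphism $g:Y\to Z$;

\noindent (M2) there is $c>0$ such that, for arbitrarily large $\ell$, every nonzero $Y$ with $m(Y)\leq\ell$ satisfies $\theta(Y)\geq c/\ell$.

\smallskip
\noindent For $Y'\leq Y$, condition (M1) gives $m(Y/Y')\leq m(Y)+m(Y')$ and $m(Y')\leq m(Y)+m(Y/Y')$.

\begin{lemma}\label{dioph}
Suppose that $\theta=r\rho-d$ is positive on nonzero objects, where $r$ is irrational and $d,\rho$ are integer-valued. If there is $C>0$ with $|\rho(Y)|\leq Cm(Y)$ for all $Y$, then (M2) holds.
\end{lemma}

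\begin{proof}
There are coprime integers $p,q$, with $q$ arbitrarily large, such that $|r-p/q|<1/q^2$. Set $\ell=q/2C$. Let $Y\neq0$ have size at most $\ell$, and put $a=d(Y)$, $b=\rho(Y)$. Then $|b|\leq q/2$ and $(a,b)\neq(0,0)$, so the integer $bp-aq$ is nonzero. Hence
$$\theta(Y)=|br-a|\geq\frac1q-\frac{|b|}{q^2}\geq\frac1{2q}=\frac1{4C\ell}.\qedhere$$
\end{proof}

\begin{prop}\label{measured}
The category $\cH_r$ is measured by $\theta$ and $m(Y)=\sum_i\dim_kH^i(Y)$.
\end{prop}

\begin{proof}
The function $m$ is defined on the whole bounded derived category and is subadditive on triangles. So the cone $X$ of $g:Y\to Z$ satisfies $m(X)\leq m(Y)+m(Z)$. There is a triangle $(\ker g)[1]\to X\to\coker g\to(\ker g)[2]$. Its connecting maps $H^i(\coker g)\to H^{i+2}(\ker g)$ vanish for reasons of degree, so $m(X)=m(\ker g)+m(\coker g)$. This is (M1), and (M2) follows from \ref{dioph}.
\end{proof}

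For the rest of this section $\cH$ is any measured category.

\begin{lemma}\label{step}
Let $g:Y\to Z$ be a morphism. There is a constant $C$ such that $m(gK)\leq m(K)+C$ for all $K\leq Y$, and $m(g^{-1}K)\leq m(K)+C$ for all $K\leq Z$.
\end{lemma}

\begin{proof}
If $K\leq Y$ then $Z/gK$ is the cokernel of $K\to Z$, so $m(gK)\leq m(K)+2m(Z)$. If $K\leq Z$ then $g^{-1}K$ is the kernel of $Y\to Z/K$, so $m(g^{-1}K)\leq m(K)+m(Y)+m(Z)$.
\end{proof}

\begin{lemma}\label{diverge}
Let $Y_1,Y_2,\dots$ be nonzero objects with $m(Y_j)\leq Cj$ for all $j$, where $C>0$ is a constant. Then $\sum_j\theta(Y_j)=\infty$.
\end{lemma}

\begin{proof}
Take $\ell\geq4C$ as in (M2). There are at least $\ell/4C$ integers $j$ with $\ell/2C<j\leq\ell/C$, and each has $\theta(Y_j)\geq c/\ell$. So these terms contribute at least $c/4C$. Since $\ell$ can be arbitrarily large, the tails of the series do not tend to $0$.
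\end{proof}

The first application shows that localisation creates essentially no new endomorphisms.

\begin{prop}\label{lift}
Let $\cS$ be a Serre subcategory of $\cH$ and let $\alpha$ be an endomorphism of $U$ in $\cH/\cS$. Then there is $U'\in\cH$, and an isomorphism $U'\simeq U$ in $\cH/\cS$, under which $\alpha$ is the image of an endomorphism of $U'$ in $\cH$. In particular, every endomorphism in a Serre quotient of $\cH_r$ is algebraic over $k$.
\end{prop}

\begin{proof}
Write $\alpha=gf^{-1}$, where $f,g:Z\to U$ are morphisms in $\cH$ and $f$ becomes invertible in $\cH/\cS$. Put $U_0=U$ and $U_{j+1}=f(g^{-1}U_j)$. This is a descending chain, and each term equals $U$ in $\cH/\cS$. By \ref{step} the sizes of the $U_j$, and so of the $U_j/U_{j+1}$, grow at most linearly. Since $\sum_j\theta(U_j/U_{j+1})\leq\theta(U)$, \ref{diverge} gives $U_j=U_{j+1}$ for some $j$. Replacing $U$ by $U_j$ and $Z$ by $g^{-1}U_j$, we may assume that $f$ is an epimorphism.

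Now put $V_0=0$ and $V_{j+1}=g(f^{-1}V_j)$. This is an ascending chain of subobjects of $U$, all lying in $\cS$. For the same reason it stops, say at $V$. Then $f$ and $g$ both induce morphisms $Z/f^{-1}V\to U/V$, and the first of these is an isomorphism. So we can take $U'=U/V$. The last statement holds because $\End(U')$ is finite-dimensional for $U'\in\cH_r$.
\end{proof}

\section{Isomorphic refinements}\label{secJH}

\begin{theorem}\label{JH}
Let $\cH$ be a measured abelian category. If $Y,Z\in\cH$ have the same class in $K_0(\cH)$, then $Y\approx Z$.
\end{theorem}

\begin{proof}
Choose $W$ with $Y\oplus W\approx Z\oplus W$. By the Schreier theorem we may take the two filtrations involved to pass through $Y$ and $Z$ respectively. So we have filtrations of $Y$ and of $Z$, two filtrations $(E_i)$ and $(F_j)$ of $W$, and a bijection
$$\{\mbox{factors of }Y\}\sqcup\{E_i/E_{i-1}\}_i\longrightarrow\{\mbox{factors of }Z\}\sqcup\{F_j/F_{j-1}\}_j$$
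which matches isomorphic objects. Fix these isomorphisms. Call an index $i$ {\it internal} if $E_i/E_{i-1}$ is matched with some $F_j/F_{j-1}$, and {\it final} if it is matched with a factor of $Z$. We shall follow the factors of $Y$ through $W$, cutting them up as necessary, until they arrive in $Z$.

For $K\leq W$ set
$$K^{(i)}=\big((K\cap E_i)+E_{i-1}\big)/E_{i-1}.$$
By the Zassenhaus lemma, for $K\leq K'\leq W$ we have
\begin{equation}\label{zass}
\langle K'/K\rangle=\sum_i\langle K'^{(i)}/K^{(i)}\rangle.
\end{equation}
Suppose that $i$ is internal and is matched with $j$. Carry $K^{(i)}$ to $F_j/F_{j-1}$ by the fixed isomorphism, and let $T_iK$ be its preimage in $F_j$. Then $T_i$ preserves inclusions, $F_{j-1}\leq T_iK\leq F_j$, and $T_iK'/T_iK\simeq K'^{(i)}/K^{(i)}$. Moreover $T_i$ is a composite of images and preimages under fixed morphisms. So by \ref{step} there is a constant $C$ such that
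\begin{equation}\label{grow}
m(T_iK)\leq m(K)+C\quad\mbox{for all }K\mbox{ and all internal }i.
\end{equation}

We define finite indexed families $\cI_1,\cI_2,\dots$ of non-trivial intervals in the lattice of subobjects of $W$. Let $\cI_1$ consist of those $[F_{j-1},F_j]$ which are matched with factors of $Y$. Let $\cI_{t+1}$ consist of the non-trivial intervals $[T_iK,T_iK']$, where $[K,K']\in\cI_t$ and $i$ is internal.

Call a finite family of intervals {\it stacked} if it can be listed so that
$$K_1\leq K_1'\leq K_2\leq K_2'\leq\cdots.$$
We claim that the disjoint union of $\cI_1,\dots,\cI_t$ is stacked. This is clear for $t=1$. If it holds for $t$, then each $T_i$ carries this family to a stacked family inside the interval $[F_{j-1},F_j]$ matched with $i$. Different $i$ give different $j$, and none of these intervals $[F_{j-1},F_j]$ belongs to $\cI_1$. The non-trivial images make up $\cI_2,\dots,\cI_{t+1}$, so the claim holds for $t+1$.

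It follows that
$$\sum_t\ \sum_{[K,K']\in\cI_t}\theta(K'/K)\leq\theta(W).$$
By (\ref{grow}), the size of $K'/K$ for $[K,K']\in\cI_t$ is at most a constant times $t$. So, by \ref{diverge}, some $\cI_t$ is empty, and then so are all the later ones.

Let $z_0$ be the sum, in the Grothendieck monoid, of those factors of $Y$ which are matched with factors of $Z$. For $t\geq1$ put
$$y_t=\sum_{[K,K']\in\cI_t}\langle K'/K\rangle,\qquad z_t=\sum_{[K,K']\in\cI_t}\ \sum_{i\ {\rm final}}\langle K'^{(i)}/K^{(i)}\rangle.$$
Then $\langle Y\rangle=z_0+y_1$, and $y_t=z_t+y_{t+1}$ by (\ref{zass}). Since $y_t=0$ for large $t$, we obtain $\langle Y\rangle=\sum_{t\geq0}z_t$.

For each final $i$, the intervals $[K^{(i)},K'^{(i)}]$, as $[K,K']$ runs through all the $\cI_t$, are stacked in $E_i/E_{i-1}$. The objects $E_i/E_{i-1}$ with $i$ final are isomorphic to those factors of $Z$ which are not counted in $z_0$. Hence
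$$\langle Z\rangle=\sum_{t\geq0}z_t+\langle R\rangle=\langle Y\rangle+\langle R\rangle$$
for some object $R$. Now $\theta(R)=\theta(Z)-\theta(Y)=0$, so $R=0$.
\end{proof}

By \ref{heart} and \ref{measured} we obtain the following.

\begin{theorem}\label{JHpp}
Let $A$ be any finite-dimensional algebra with a slope function, and let $r$ be irrational. Two pp-pairs $\phi/\psi$ and $\phi'/\psi'$ have the same class at $r$ if and only if there are chains of pp formulas
$$\psi=\phi_0\leq\dots\leq\phi_t=\phi,\qquad\psi'=\phi'_0\leq\dots\leq\phi'_t=\phi'$$
and a permutation $\sigma$ such that, for each $i$, the pairs $\phi_i/\phi_{i-1}$ and $\phi'_{\sigma(i)}/\phi'_{\sigma(i)-1}$ are pp-definably isomorphic on $\cD_r$.
\end{theorem}

For a Serre subcategory $\cS$ of $\cH$, let $I_\cS$ be the subspace of $K_0(\cH)\otimes\QQ$ spanned by the classes of its objects.

\begin{cor}\label{serre}
Let $\cH$ be measured and let $\cS$ be a Serre subcategory. An object lies in $\cS$ if and only if its class lies in $I_\cS$. If $K_0(\cH)$ has finite rank $n$, then chains of Serre subcategories have length at most $n$, and there are at most $2^n$ Serre subcategories.
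\end{cor}

\begin{proof}
If $[Y]\in I_\cS$ then $[Y^a]=[S]-[S']$ for some $a\geq1$ and $S,S'\in\cS$. By \ref{JH}, $Y^a\oplus S'\approx S$, so $Y\in\cS$. Hence $\dim I_\cS$ increases strictly along any chain.

The join of two Serre subcategories consists of the objects having a finite filtration with each factor in one or the other. So the lattice of Serre subcategories is distributive, and a distributive lattice of length at most $n$ has at most $2^n$ elements.
\end{proof}

\begin{cor}\label{finite}
For each $M\in\cD_r$ there is a subspace $I_M$ of $K_0(A)\otimes\QQ$ such that a pp-pair is closed on $M$ exactly when its class lies in $I_M$. The category $\cD_r$ has at most $2^n$ definable subcategories. Its Ziegler spectrum has at most $n$ points up to topological indistinguishability.
\end{cor}

\begin{proof}
Apply \ref{serre}, using \ref{heart} and \ref{duality}(a). For the last statement, note that a finite $T_0$ space with $t$ points has a chain of closed sets of length $t$.
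\end{proof}

Both bounds are attained when $\theta$ is positive on every simple module, since $\cD_r$ is then the category of injective modules.

\section{When the width is undefined}\label{secwide}

We now make use of the finite-dimensional algebra itself, through the identity $\Hom(A,L)=L$. An object is {\bf uniserial} if its subobjects form a chain, possibly an infinite one.

\begin{theorem}\label{wide}
Let $\cE$ be a minimal definable subcategory of $\cD_r$. Then either $\cE=\Add(N)$ for a finite-dimensional indecomposable module $N$, or the lattice of pp formulas for $\cE$ is wide.
\end{theorem}

\begin{proof}
We have $\fun(\cE)\simeq\cC^{\rm op}$, where $\cC=\cH_r/\cS$ and $\cS$ is a maximal proper Serre subcategory. Thus every nonzero object generates $\cC$ as a Serre subcategory. The lattice of pp formulas for $\cE$ is the lattice of quotients of $A$ in $\cC$.

Suppose first that $\cC$ has a simple object $S$. Then every object has finite length. So an indecomposable pure-injective $N\in\cE$ has finite length over $\End(N)$. It corresponds to the injective hull of $S$ in the ind-completion of $\cC$, so the residue division ring of $\End(N)$ is $\End(S)$. By \ref{lift} this is $k$. Hence $N$ is finite-dimensional, and $\cE=\Add(N)$ by minimality.

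Now suppose that $\cC$ has no simple object. Assume, for a contradiction, that it has a nonzero uniserial object. Then every object has a finite filtration with uniserial factors. Say that $A$ has one with $w$ nonzero factors, and let $U$ be the top factor. Each quotient of $A$ inherits a filtration with at most $w$ uniserial factors, so has uniform dimension at most $w$. We shall construct a quotient $L^e$ of $A$ with $L\neq0$ and $e>w$.

The class in $(K_0(A)\otimes\QQ)/I_\cS$ is an additive function on $\cC$, and by \ref{serre} it is nonzero on nonzero objects. Hence:
\begin{equation}\label{classes}
\mbox{distinct quotients of a uniserial object of $\cC$ have distinct classes.}
\end{equation}
The modules of $k$-dimension at most $w$ have only finitely many classes, and $U$ has no smallest nonzero quotient. So, replacing $U$ by a nonzero quotient, we may assume that no nonzero quotient of $U$ has the class of such a module.

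Every quotient of $A$ in $\cC$ comes from a quotient in $\cH_r$, and hence from a module in $\cP$, by \ref{basic}(a). Among the modules in $\cP$ which are isomorphic in $\cC$ to a nonzero quotient of $U$, choose $L$ of least $k$-dimension $e$. Then $e>w$, and $L$ is uniserial in $\cC$.

Regard a nonzero element $x\in L$ as a morphism $A\to L$. By \ref{basic}(a), its cokernel in $\cH_r$ is a module in $\cP$ of dimension less than $e$. By the choice of $L$ this cokernel vanishes in $\cC$. Therefore:
\begin{equation}\label{epi}
\mbox{each nonzero $x\in L$ is an epimorphism $A\to L$ in $\cC$.}
\end{equation}

Let $x_1,\dots,x_e$ be a $k$-basis of $L$. We claim that $(x_i)_i:A\to L^e$ is an epimorphism in $\cC$. If not, its cokernel has a nonzero uniserial quotient $V$. So there are morphisms $g_i:L\to V$, whose images have sum $V$, such that $\sum_ig_ix_i=0$. Since $V$ is uniserial, one of them, say $g_1$, is an epimorphism.

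For each $i$ there is $\lambda_i\in k$ such that $g_i-\lambda_ig_1$ is not an epimorphism. If $g_i$ is not an epimorphism, take $\lambda_i=0$. Otherwise $\ker g_i=\ker g_1$ by (\ref{classes}), so $g_i=\alpha g_1$ with $\alpha\in\End(V)$. By \ref{lift}, some product of factors $\alpha-\lambda$ with $\lambda\in k$ is zero, and one of these factors is not an epimorphism. Note that $\lambda_1=1$.

We now have
$$g_1\circ\Big(\sum_i\lambda_ix_i\Big)=-\sum_i(g_i-\lambda_ig_1)\,x_i.$$
The left side is an epimorphism, by (\ref{epi}). The image of the right side lies in a finite sum of proper subobjects of the uniserial object $V$, so is proper. This contradiction proves the claim.

So $L^e$ is a quotient of $A$ with uniform dimension greater than $w$, which is impossible. Hence $\cC$ has no nonzero uniserial object, and the lattice is wide.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $A$ be any finite-dimensional algebra with a slope function, and let $r$ be irrational. The following are equivalent:

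\noindent (i) $r$ is not a limit of slopes of finite-dimensional semistable modules;

\noindent (ii) every object of $\cH_r$ has finite length;

\noindent (iii) the lattice of pp formulas for $\cD_r$ has width;

\noindent (iv) no minimal definable subcategory of $\cD_r$ has a wide lattice of pp formulas;

\noindent (v) $\cD_r=\Add(T)$ for some finite-dimensional module $T$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take an open interval around $r$ which contains no slope of a semistable module. For nonzero $L\in\cP$, the minimum of $\theta_s$ on the nonzero submodules of $L$ is a continuous function of $s$, positive at $r$. If it vanished at $s$, a submodule attaining it would be semistable of slope $s$. So $\cP\subseteq\cP_s$ throughout the interval, and dually $\cQ\subseteq\cQ_s$. Thus $\theta_s$ is positive on the nonzero objects of $\cH_r$. For rational $s$ its values are discrete, which gives (ii).

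(ii)$\Rightarrow$(i). By \ref{basic}(b), $\cH_r$ has only finitely many simple objects. So, for $s$ close to $r$, $\theta_s$ is positive on all nonzero objects. Suppose that $X$ is semistable of such a slope $s$, and let $N\in\cQ$ be its torsion submodule. Then $\theta_s(N)\geq0$ and $N[-1]\in\cH_r$, so $N=0$. But then $X$ is a nonzero object of $\cH_r$ with $\theta_s(X)=0$, a contradiction.

(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). The lattice in (iii) has finite length if (ii) holds, and it maps onto each of the lattices in (iv).

(iv)$\Rightarrow$(v). The infinite-dimensional points of the Ziegler spectrum of $\cD_r$ form a closed set. If this were non-empty it would contain a minimal non-empty closed set, and by \ref{wide} that would contradict (iv). So all the points are finite-dimensional. They are open, so by compactness there are finitely many, and we take $T$ to be their direct sum.

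(v)$\Rightarrow$(ii). Each $Y\in\cH_r$ has length at most $\dim_k\Hom(Y,T)$, by \ref{heart}.
\end{proof}

Together with \ref{ziegler} this gives the following.

\begin{cor}\label{superdec}
Suppose that the irrational $r$ is a limit of slopes of finite-dimensional semistable modules. Then the width of the lattice of pp formulas for $\cD_r$ is undefined. If $A$ is countable, there is a superdecomposable pure-injective module of slope $r$, and there are $2^{\aleph_0}$ indecomposable pure-injective modules of slope $r$.
\end{cor}

\section{Examples and extensions}\label{secfurther}

By \ref{JH}, minimality of $\cD_r$ is a question about dimension vectors.

\begin{cor}\label{criterion}
Suppose that $\cD_r\neq0$ and that every homomorphism $\eta:K_0(A)\to\RR$ which is non-negative on $\cP$ and non-positive on $\cQ$ is a multiple of $\theta$. Then $\cD_r$ is minimal.
\end{cor}

\begin{proof}
By duality of cones, the convex cone spanned by the classes of objects of $\cH_r$ is dense in the half-space $\theta\geq0$. So it contains the open half-space, and each $v\in K_0(A)$ with $\theta(v)>0$ has a positive multiple which is the class of an object. Given $Y\neq0$, apply this to $v=a[Y]-[A]$ with $a$ large. We obtain $[Y^{ab}]=[A^b\oplus Z]$ for some $b\geq1$ and $Z\in\cH_r$. By \ref{JH}, the Serre subcategory generated by $Y$ contains $A$, so is all of $\cH_r$.
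\end{proof}

\begin{example}\label{tubular}
Let $A$ be tubular, with Euler form $\langle-,-\rangle$ and canonical radical vectors $h_0,h_\infty$, and let $r>0$. Take $d=\langle h_0,-\rangle$ and $\rho=-\langle h_\infty,-\rangle$. By \cite[\S5.2]{Rin}, $\theta$ is positive on the indecomposables to the left of $r$ and negative on those to the right. So $\cD_r$ is the category studied in \cite{HP}, and $r$ is a limit of slopes of semistable modules.

Every positive connected vector on which the quadratic form takes the value $0$ or $1$ is the dimension vector of an indecomposable \cite[5.2(6)]{Rin}. This applies to
$$x=ah_0+bh_\infty\qquad\mbox{and}\qquad x=[S]+ah_0+bh_\infty,$$
where $a,b$ are positive integers and $S$ is simple. So $\eta(x)\theta(x)\geq0$ for these $x$, whenever $\eta$ is as in \ref{criterion}. The first family shows that $\eta$ agrees with a multiple $\lambda\theta$ on $h_0$ and $h_\infty$. On the second family we therefore have
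$$\eta(x)=\lambda\theta(x)+(\eta-\lambda\theta)(S).$$
Since $r$ is irrational, $\theta(x)$ takes arbitrarily small values of both signs on this family. Hence $(\eta-\lambda\theta)(S)=0$ for every $S$. So $\cD_r$ is minimal, and by \ref{dichotomy} its lattice of pp formulas is wide. This recovers \cite[6.1, 7.4, 8.5]{HP}.
\end{example}

\begin{cor}\label{two}
Suppose that $A$ has two simple modules and that the irrational $r$ is a limit of slopes of semistable modules. Then $\cD_r$ is minimal and its lattice of pp formulas is wide.
\end{cor}

\begin{proof}
By \ref{dichotomy} there is a maximal proper Serre subcategory $\cS$ such that $\cH_r/\cS$ has no simple object. Suppose that $\cS\neq0$. Then the classes of the objects of $\cH_r/\cS$ lie in a cyclic subgroup of $(K_0(A)\otimes\QQ)/I_\cS$. By \ref{serre}, no nonzero direct sum of these objects has class $0$, so the nonzero objects have nonzero classes of the same sign. They therefore have finite length, a contradiction. So $\cS=0$.
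\end{proof}

For example, take the Kronecker quiver with $t\geq3$ arrows, and let $d$ and $\rho$ count the injective and the projective simple composition factors respectively. There are semistable modules of each rational slope $s$ with $s^2-ts+1<0$. So the two theorems of Harland and Prest hold over this wild algebra at every irrational $r$ with $r^2-tr+1\leq0$.

\medskip

Sections \ref{secsize} and \ref{secJH} also apply outside module categories. Let a triangulated category ${\mathcal T}$ be given a stability condition in the sense of Bridgeland \cite{Bri}, with central charge $Z$. For real $\varphi$, let $\cH(\varphi)$ be the heart formed by the objects whose semistable factors have phases in $(\varphi,\varphi+1]$.

\begin{theorem}\label{bridgeland}
Suppose that ${\mathcal T}$ is skeletally small, that $Z$ takes values in $\ZZ+\ZZ i$, and that $r=\cot\pi\varphi$ is irrational, where $0<\varphi<1$. Then two objects of $\cH(\varphi)$ have isomorphic refinements if and only if they have the same class in $K_0({\mathcal T})$. If this group has finite rank $n$, then $\cH(\varphi)$ has at most $2^n$ Serre subcategories.
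\end{theorem}

\begin{proof}
There is no semistable object of phase $\varphi+1$, so $\theta=r\,{\rm Im}\,Z-{\rm Re}\,Z$ is positive on the nonzero objects of $\cH(\varphi)$. Let $m(X)$ be the mass of $X$, that is, the sum of $|Z|$ over its semistable factors.

Mass is subadditive on triangles \cite[3.3]{Ike}. To see this directly, let $m_\gamma(X)$ be the sum of $|{\rm Im}(e^{-i\pi\gamma}Z)|$ over the semistable factors of $X$. This is the sum of a non-negative additive function on $\cH(\gamma)$ over the cohomology objects of $X$ for that heart. So $m_\gamma$ is subadditive, by the long exact sequence, and hence so is $m=\frac\pi2\int_0^1m_\gamma\,d\gamma$.

For a morphism $g$ in $\cH(\varphi)$, the semistable factors of its cone are those of $(\ker g)[1]$ together with those of $\coker g$. This gives (M1). Since $|{\rm Im}\,Z|\leq m$, (M2) follows from \ref{dioph}. Now apply \ref{JH} and \ref{serre}.
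\end{proof}

\begin{cor}\label{curves}
Let $X$ be a smooth projective curve of genus $g\geq1$ and let $r$ be irrational. Let $\cH$ be the heart generated by the semistable sheaves of slope less than $r$ and the shifts $F[-1]$ of the semistable sheaves $F$ of slope greater than $r$. Then two objects of $\cH$ have isomorphic refinements exactly when they have the same rank and determinant. Moreover $\cH$ has no proper nonzero Serre subcategory.
\end{cor}

\begin{proof}
The first statement is \ref{bridgeland} for $Z=-\deg+i\,{\rm rk}$, up to a shift, since $K_0(X)=\ZZ\oplus{\rm Pic}(X)$. There are semistable bundles of every positive rank and every determinant, and every divisor class of degree at least $g$ is effective. So each class on which $r\,{\rm rk}-\deg$ is positive has a positive multiple which is the class of an object of $\cH$. The argument of \ref{criterion} now applies, with any object in place of $A$.
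\end{proof}

For a complex elliptic curve, $\cH$ is the category of holomorphic bundles on a noncommutative torus \cite{Pol}. In that case \ref{curves} can be read as a holomorphic counterpart of Rieffel's cancellation theorem \cite{Rie}.

\medskip

Two questions are left open. We have shown that $\cD_r$ has finitely many definable subcategories, but not that it is generated by the minimal ones. Also, one can replace $\theta_r$ by any real-valued additive function having no nonzero semistable module. The proofs of \ref{JHpp}, \ref{finite} and \ref{wide} go through whenever (M2) holds. If the values of the function span a $\QQ$-space of dimension at least $3$, then \ref{dioph} is not available, and we do not know whether these results remain true.

\end{document}
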